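\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\In}{\mathcal{I}}

\title{Aggregate Growth and the Optimal Amount of Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Whether an oligopolistic economy does too little R\&D appears to depend on business stealing, reallocation, and rivals' responses, and therefore on a model of conduct. We give a test that needs no such model. Suppose that R\&D costs have elasticity at most $\gamma$, that the market spends $R$ and grows at rate $g$, and that exogenous change is worth at most growth at rate $g_0$. If $m=(g-g_0)/(\rho\gamma R)$ exceeds one, a planner with discount rate $\rho$ spends at least $m^{\gamma/(\gamma-1)}R$. The bound concerns the global optimum and is sharp. It holds for any demand system, production network, and conduct. With isoelastic costs, an R\&D subsidy paired with a tax on capital gains scales up innovation in every Markov perfect equilibrium and leaves every firm's value unchanged. When exogenous change is neutral, this pair, at closed-form rates, delivers the largest welfare gain that any policy can guarantee. Every linear tax system not equivalent to such a pair, including a subsidy alone, stops growth in some economy with the same $g$ and $R$.
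\end{abstract}

\section{Introduction}\label{sec:intro}

A market economy can do too little R\&D or too much. Innovators are not paid for the knowledge they pass to others, but they are paid for the business they take from others (Aghion and Howitt, 1992). In an oligopoly there are further effects. Okumura (2026) shows that the gap between the social and private returns to R\&D contains a change in allocative efficiency, an induced price term, and the value of firms' R\&D responses. These terms can have either sign, and predicting them requires a model of conduct. The subsidy that they imply is also only local, since a large reform changes the equilibrium at which they were measured. This paper asks what can be said about the optimum itself, and about the policy that moves the economy toward it, when conduct is unknown.

We study a general game of R\&D with finitely many firms, in which demand, input--output linkages, markups, and spillovers are unrestricted. Suppose that the market spends $R$ on R\&D and that static welfare, which may be thought of as log consumption, grows at rate $g$. Let $\gamma>1$ bound the elasticity of the cost of R\&D with respect to its pace. Let $g_0$ bound the value, expressed as a growth rate, of the changes that occur without R\&D. With discount rate $\rho$, define
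\begin{equation}\label{eq:m}
m=\frac{g-g_0}{\rho\gamma R}.
\end{equation}
Theorem~\ref{thm:main} shows that if $m\ge1$, the total spending $R^*$ of a fully informed planner satisfies
\[
R^*\ \ge\ m^{\gamma/(\gamma-1)}R .
\]
The planner may close any project, start new ones, and steer the economy to market structures that the market never reaches. Her problem need not be concave. Every value of $R^*$ that satisfies the inequality occurs in some economy with the same aggregates, and when $m\le1$ there is an economy with $R^*\le R$. The aggregates therefore prove that there is too little R\&D exactly when $m>1$.

The reason is easiest to see with quadratic costs and no exogenous change. By spending four times what each firm spends in each state, the planner can replay the market's history at twice the speed. The same firms overtake the same rivals and charge the same markups, in the same order. The value of this plan can be computed from aggregate growth and spending, and the optimum is worth at least as much. At the optimum, in turn, a further increase in speed must be unprofitable. This condition ties optimal spending to the value of the optimal plan, so a lower bound on the value is a lower bound on spending. One might expect a planner who can eliminate wasteful business stealing to need less R\&D in total. At given aggregates she needs more, because R\&D that is better directed is worth doing faster (Corollary~\ref{cor:target}).

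The replay can be decentralized. With isoelastic costs, let the government pay the share $1-k^{-\gamma}$ of all R\&D and take the share $1-1/k$ of the capital gains and losses that R\&D causes. Theorem~\ref{thm:policy} shows that every Markov perfect equilibrium then has a counterpart in which each innovation rate is $k$ times as large and each firm has the same value. The government need not observe the state, solve the game, or commit to future rates. When exogenous change is neutral, meaning that it shifts welfare without affecting the game, the choice $k=m^{1/(\gamma-1)}$ yields the same welfare gain in every economy with the given aggregates. No policy of any kind can guarantee more.

The tax is essential to this guarantee. A subsidy alone speeds the game up without changing the discount rate, so firms behave as if they had become more patient. A patient firm may decline to innovate for fear of its rivals' reply. Theorem~\ref{thm:unique} shows that, without exogenous change, every linear system of taxes on profits, R\&D, capital gains, and firm values either is equivalent to the pair above or stops growth in some economy with the observed aggregates.

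The results have two limits. They do not say which firms within a market should be favored. They also require a bound on $g_0$, which is not directly observed, and Section~\ref{sec:exog} derives such bounds from primitives. The test is nonetheless easy to pass. With quadratic costs, a discount rate of 5 percent, and 3 percent of factors in R\&D, the market underinvests whenever $g-g_0$ exceeds 0.31 percentage points a year.

\subsection{Related literature}

Jones and Williams (1998, 2000) compare optimal and actual R\&D in models with an aggregate production function for ideas. Jones and Summers (2022) measure the average social return by the present value of growth per dollar of R\&D, which nets out spillovers and business stealing. The statistic $m$ is a marginal version of their ratio, and the idea of valuing R\&D by shifting the growth path in time is theirs. Atkeson and Burstein (2019) derive sufficient statistics for the first-order effects of innovation policy in models with a common markup. Theorem~\ref{thm:main} assumes no aggregate production function for ideas and makes no approximation. It shows that the one-sector model has the \emph{lowest} optimal R\&D of all models with the same aggregates. Its proof combines the replay with the observation of Weitzman (1976) that the maximized Hamiltonian equals the annuity value of welfare.

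Okumura (2026), building on Baqaee and Farhi (2020), decomposes the marginal R\&D wedge in a Markov game and obtains a local subsidy. Remark~\ref{rem:mean} shows that the terms of that decomposition average to $m-1$ per dollar of R\&D, and Theorem~\ref{thm:policy} turns this average into a global policy. Structural studies in the tradition of Ericson and Pakes (1995), such as Goettler and Gordon (2011), make global comparisons by computing particular games. Liu and Ma (2021) and Lehr (2025) give formulas for the allocation of R\&D across sectors and firms, to which Corollary~\ref{cor:network} is related.

On the policy side, Benchekroun and Long (1998) construct corrective taxes for a dynamic oligopoly whose primitives the government knows. Our tax on capital gains draws on the scaling argument of Domar and Musgrave (1944), and its neutrality for values recalls Samuelson (1964). That rescaling time changes the effective discount rate is standard, and Liu, Mian, and Sufi (2022) show that a lower discount rate can reduce growth through strategic effects. We evaluate policies by their worst case, as Carroll (2015) evaluates contracts.

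Section~\ref{sec:env} describes the game, and Section~\ref{sec:main} proves the bound. Section~\ref{sec:exog} studies exogenous change, Section~\ref{sec:policy} studies policy, and Section~\ref{sec:numbers} gives magnitudes. The longer constructions are in the Appendix.

\section{Environment}\label{sec:env}

The environment is the R\&D game of Okumura (2026), with spending as the choice variable and with random innovations of any size allowed.

\paragraph{Production.} The state $z$ lists everything that matters for production and research, such as productivities, qualities, and the set of active firms. At state $z$, the equilibrium of the product and factor markets yields static welfare $W(z)$ and profits $\pi_i(z)$, $i=1,\dots,N$, in a numeraire with unit marginal utility. Demand, networks, and conduct enter only through these functions, and we impose no relation between them.

\paragraph{Innovation.} R\&D spending is a vector $r\in\mathbb R^d_+$ with one entry for each project. Firm $i$ controls the block $r_i$, and $|r|$ is the sum of the entries. The state drifts and jumps, both on its own and as a result of R\&D. The expected rate of change of a function $f$ of the state is $\Ex f+\In_rf$, where
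\begin{align*}
\Ex f(z)&=h^0(z)\cdot\nabla f(z)+\int[f(z')-f(z)]\,q^0(z,dz'),\\
\In_rf(z)&=h(z,r)\cdot\nabla f(z)+\int[f(z')-f(z)]\,q(z,r,dz').
\end{align*}
The operator $\Ex$ describes exogenous change. The operator $\In_r$ describes innovation, with $\In_0=0$. Either the drift or the jumps may be absent. A project may change any firm's technology, and its productivity may depend on the whole state and on other projects.

\begin{assumption}[Returns to R\&D]\label{ass:scale}
There is $\gamma>1$ such that, for every $z$, $r$, and $k\ge1$, some $r'$ with $|r'|\le k^\gamma|r|$ satisfies $\In_{r'}=k\,\In_r$ at $z$.
\end{assumption}

The assumption holds when innovation is linear in efforts and the cost of each effort has elasticity at most $\gamma$. With $\gamma=2$, for example, it allows quadratic costs for incumbents together with linear costs for entrants. We call the economy \emph{isoelastic} if $\In_{k^\gamma r}=k\,\In_r$ for all $r$ and all $k>0$.

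\paragraph{Welfare.} A plan is a nonanticipating spending process with finite expected discounted cost. Its welfare is
\[
\E\int_0^\infty e^{-\rho t}\bigl[W(z_t)-\Phi(|r_t|)\bigr]dt,\qquad \rho>0 .
\]
When R\&D is paid in the numeraire, $\Phi(R)=R$. Section~\ref{sec:factors} uses $\Phi(R)=-\log(1-R)$, with $\Phi=\infty$ for $R\ge1$. Lemmas~\ref{lem:spend} and~\ref{lem:replay} cover both cases, and elsewhere $\Phi(R)=R$ unless stated otherwise. The planner chooses the plan, and $V^*(z)$ is her value from state $z$.

\paragraph{The market.} The \emph{market path} is a plan $(r_t)$ together with its state process $(z_t)$, from a possibly random initial state. Write
\[
w(t)=\E W(z_t),\qquad v(t)=\E V^*(z_t).
\]
The path is \emph{balanced} with aggregates $(g,R)$ if $w(t)=w(0)+gt$ and $\E|r_t|=R$ for all $t$. With logarithmic utility, $g$ is the growth rate of consumption and $R$ is R\&D relative to final expenditure.

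Our lower bounds do not require the market path to be an equilibrium. It may reflect collusion, private information, or existing subsidies. For the results on sharpness and policy, profits are bounded, jump rates are bounded when spending is, and we use the following definition.

\begin{definition}[Equilibrium]
A Markov perfect equilibrium consists of bounded strategies $\chi=(\chi_i(z))_i$ that determine the law of the state, and bounded values $V=(V_i(z))_i$ with $\Ex V_i$ and $\In_rV_i$ bounded for bounded $r$, such that $\chi_i$ attains the maximum in
\begin{equation}\label{eq:firm}
\rho V_i=\pi_i+\Ex V_i+\max_{r_i}\bigl\{\In_{(r_i,\chi_{-i})}V_i-|r_i|\bigr\}.
\end{equation}
\end{definition}

\begin{assumption}[Regularity]\label{ass:reg}
The value $V^*$ is finite, is continuously differentiable in the coordinates that drift, and solves
\begin{equation}\label{eq:hjb}
\rho V^*=W+\Ex V^*+\max_r\bigl\{\In_rV^*-\Phi(|r|)\bigr\}.
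\end{equation}
An optimal Markov plan $r^*(z)$ attains the maximum. Along the market path, $W$, $V^*$, $\Ex V^*$, and $\In_{r_t}V^*$ have absolute expectations that are locally bounded in $t$, the function $v$ is bounded below, and Dynkin's formula holds:
\[
v(T)=v(0)+\int_0^T\dot v(t)\,dt,\qquad \dot v(t)\equiv\E\bigl[\Ex V^*(z_t)+\In_{r_t}V^*(z_t)\bigr].
\]
\end{assumption}

Lemma~\ref{lem:reg} in the Appendix verifies this assumption for games with a countable state space and bounded steps. We write $R^*(z)=|r^*(z)|$ for optimal total spending.

\paragraph{Exogenous change.} A unit of permanent welfare is worth $1/\rho$. The flow value $\Ex V^*$ of exogenous change is therefore equivalent to growth at the rate $\rho\,\Ex V^*$.

\begin{assumption}[Exogenous change]\label{ass:exog}
Along the market path, $\rho\,\E[\Ex V^*(z_t)]\le g_0$ for all $t$.
\end{assumption}

If the state moves only through R\&D, the assumption holds with $g_0=0$. More generally, exogenous change is \emph{neutral} if $z=(\zeta,y)$ and $W=\widetilde W(\zeta)+y$, where $\zeta$ moves only through R\&D, $y$ moves only exogenously with expected drift $g_0$, and $y$ affects neither profits nor $\In_r$. We then consider equilibria that do not condition on $y$. Under neutral change, $V^*$ is the sum of $y/\rho$ and a function of $\zeta$, so Assumption~\ref{ass:exog} holds with equality.

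\section{Market and Optimal R\&D}\label{sec:main}

\subsection{Two inequalities}

The first inequality bounds optimal spending from below by the value of the optimal plan. Let $\Psi(R)=\gamma R\Phi'(R)-\Phi(R)$. This function is strictly increasing, and it equals $(\gamma-1)R$ when $\Phi(R)=R$.

\begin{lemma}[Spending and value]\label{lem:spend}
Under Assumptions~\ref{ass:scale} and~\ref{ass:reg}, at every state,
\[
\Psi(R^*)\ \ge\ \rho V^*-W-\Ex V^*,
\]
with equality in an isoelastic economy.
\end{lemma}

\begin{proof}
Let $B=\In_{r^*}V^*$. By~\eqref{eq:hjb}, the right side equals $B-\Phi(R^*)$. By Assumption~\ref{ass:scale} and the optimality of $r^*$,
\[
kB-\Phi(k^\gamma R^*)\le B-\Phi(R^*)\qquad\text{for all }k\ge1 .
\]
The right derivative at $k=1$ gives $B\le\gamma R^*\Phi'(R^*)$. In an isoelastic economy the display also holds for $k<1$, so the derivative is zero.
\end{proof}

The second inequality bounds that value by the market's aggregates. A \emph{speed} is a bounded measurable function $k_t\ge1$, and its \emph{clock} is $\tau_t=\int_0^tk_s\,ds$. Let $C(t,k)=\E\,\Phi(k^\gamma|r_t|)$, and define
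\begin{equation}\label{eq:J}
J(k)=\int_0^\infty e^{-\rho t}\bigl[w(\tau_t)-g_0(\tau_t-t)-C(\tau_t,k_t)\bigr]dt ,
\end{equation}
read as the lower limit over finite horizons if the integral does not converge. This is welfare in a one-sector economy that runs through the market's history at speed $k$, except that exogenous growth is not accelerated. In particular, $J(1)$ is the market's welfare.

\begin{lemma}[Replay]\label{lem:replay}
Under Assumptions~\ref{ass:scale}--\ref{ass:exog}, $\E V^*(z_0)\ge J(k)$ for every speed $k$.
\end{lemma}

\begin{proof}
For any number $k\ge1$, equation~\eqref{eq:hjb} and Assumption~\ref{ass:scale} give
\begin{equation}\label{eq:point}
\rho V^*(z_t)\ \ge\ W(z_t)+\Ex V^*(z_t)+k\,\In_{r_t}V^*(z_t)-\Phi(k^\gamma|r_t|).
\end{equation}
Let $b(t)=\E[\Ex V^*(z_t)]$, so that $\E[\In_{r_t}V^*(z_t)]=\dot v(t)-b(t)$. Taking expectations and using $(k-1)b(t)\le(k-1)g_0/\rho$,
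\begin{equation}\label{eq:super}
\rho v(t)-k\dot v(t)\ \ge\ w(t)-(k-1)g_0/\rho-C(t,k).
\end{equation}
Now take a speed $k_t$. Its clock is bi-Lipschitz, so for almost every $t$ the derivative of $e^{-\rho t}v(\tau_t)$ is $-e^{-\rho t}[\rho v(\tau_t)-k_t\dot v(\tau_t)]$. Applying~\eqref{eq:super} at $(\tau_t,k_t)$ and integrating,
\[
v(0)\ \ge\ e^{-\rho T}v(\tau_T)+\int_0^Te^{-\rho t}\bigl[w(\tau_t)-(k_t-1)g_0/\rho-C(\tau_t,k_t)\bigr]dt .
\]
The first term on the right has a nonnegative lower limit because $v$ is bounded below. Integration by parts gives $\int_0^\infty e^{-\rho t}(k_t-1)\,dt/\rho=\int_0^\infty e^{-\rho t}(\tau_t-t)\,dt$, which completes the proof.
\end{proof}

When there are exogenous shocks, the planner cannot literally replay the market's history, because she cannot speed the shocks up. The proof does not require her to. It evaluates her value function along the market's path and deducts the value of the shocks that a replay would have needed.

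Together, the lemmas give a bound for any market path, balanced or not:
\begin{equation}\label{eq:general}
\E\,\Psi\bigl(R^*(z_0)\bigr)\ \ge\ \rho\sup_kJ(k)-w(0)-g_0/\rho .
\end{equation}
The right side is a one-dimensional problem that involves only aggregates.

\subsection{The bound}

Let $G^*=\rho\,[\E V^*(z_0)-J(1)]$ be the planner's gain over the market, expressed as a flow. With $m$ defined by~\eqref{eq:m}, let
\[
\underline R=m^{\gamma/(\gamma-1)}R,\qquad
\underline G=\bigl[(\gamma-1)m^{\gamma/(\gamma-1)}-\gamma m+1\bigr]R .
\]
For quadratic costs, $\underline R=m^2R$ and $\underline G=(m-1)^2R$.

\begin{theorem}[Optimal R\&D]\label{thm:main}
Let $R>0$.
\begin{enumerate}
\item Under Assumptions~\ref{ass:scale}--\ref{ass:exog}, suppose that $m\ge1$ and that, for some $D\ge0$ and all $t$, $\E|r_t|\le R$ and $w(t)\ge w(0)+gt-D$. Then
\[
\E R^*(z_0)\ \ge\ \underline R-\frac{D}{\gamma-1}.
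\]
On a balanced path, $\E R^*(z_0)\ge\underline R$ and $G^*\ge\underline G$.
\item The bounds for balanced paths are sharp. Take any $\gamma>1$, $\rho>0$, $g\ge0$, $g_0<g$, and $S\ge\underline R$. There is an isoelastic economy with neutral exogenous change that has a balanced equilibrium path with aggregates $(g,R)$, satisfies Assumptions~\ref{ass:scale}--\ref{ass:exog}, and has $R^*=S$ at every state. If $S=\underline R$, it also has $G^*=\underline G$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a constant speed $k$, equation~\eqref{eq:J} gives
\begin{equation}\label{eq:const}
\rho J(k)-w(0)-\frac{g_0}{\rho}\ \ge\ k\,\frac{g-g_0}{\rho}-k^\gamma R-D=(\gamma mk-k^\gamma)R-D .
\end{equation}
At $k=m^{1/(\gamma-1)}\ge1$, the right side is $(\gamma-1)\underline R-D$, and~\eqref{eq:general} gives the bound on spending. On a balanced path, \eqref{eq:const} holds with equality and $D=0$. Hence $\rho[J(k)-J(1)]=\underline G$ at this $k$, and Lemma~\ref{lem:replay} gives $G^*\ge\underline G$.

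For part 2, take a quality ladder in the style of Grossman and Helpman (1991), with two firms. The leader earns $\pi$, and the follower earns nothing. By spending $x^\gamma$, the follower innovates at rate $x$, which makes it the leader and raises $W$ by $\Delta$. The leader's spending has no effect. Independently, $W$ changes by $g_0$ at Poisson rate one. Set
\[
x=R^{1/\gamma},\quad d=\gamma x^{\gamma-1},\quad V_F=\frac{(\gamma-1)x^\gamma}{\rho},\quad V_L=V_F+d,\quad \pi=\rho V_L+xd,\quad \Delta=\frac{g-g_0}{x}.
\]
The values $V_F$ and $V_L$ solve~\eqref{eq:firm} with the follower spending $R$, and the path is balanced with aggregates $(g,R)$. Lemma~\ref{lem:reg} gives Assumption~\ref{ass:reg}.

The planner faces the same opportunities at every state, so $V^*-W/\rho$ is constant and she chooses the rate $x'$ to maximize $x'\Delta/\rho-(x')^\gamma$. She spends $(\Delta/(\rho\gamma))^{\gamma/(\gamma-1)}=\underline R$. Her plan is the replay at the constant rate $m^{1/(\gamma-1)}$, and $G^*=\underline G$. To obtain $S>\underline R$, add a project with the same cost function whose innovations raise $W$ by $\Delta'$ and change no profit. The market ignores it. The planner spends $(\Delta'/(\rho\gamma))^{\gamma/(\gamma-1)}$ on it, which can be any positive number.
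\end{proof}

Part 2 includes the case $m\le1$, in which $\underline R\le R$. Balanced aggregates thus imply underinvestment if and only if $m>1$, and they never imply overinvestment. If the hypotheses of part 1 hold with the same constants from every initial state, the bound holds at every state, and so at every date of the optimal plan.

\subsection{Allocative efficiency and business stealing}

Reallocation and business stealing do not appear in Theorem~\ref{thm:main}, because their average effect is already in $g$. Their differences across projects give the planner a reason to redirect R\&D. The next result shows how this affects her total spending.

\begin{corollary}[Misdirected R\&D raises optimal R\&D]\label{cor:target}
Under Assumption~\ref{ass:reg}, in an isoelastic economy with neutral exogenous change, a balanced path, and $m\ge1$,
\[
\E R^*(z_0)=\underline R+\frac{G^*-\underline G}{\gamma-1}.
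\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:spend} holds with equality, so $(\gamma-1)\E R^*(z_0)=\rho v(0)-w(0)-g_0/\rho$. By~\eqref{eq:const}, $(\gamma-1)\underline R=\rho J(k)-w(0)-g_0/\rho$ at $k=m^{1/(\gamma-1)}$. The difference is $\rho[v(0)-J(k)]=G^*-\underline G$.
\end{proof}

The term $G^*-\underline G$ is what the planner gains beyond the best constant-speed replay. It is nonnegative whatever the signs of the individual wedges.

\begin{remark}[The mean wedge]\label{rem:mean}
In the same economy, let the market path be an equilibrium with welfare function $V^m(z)$. Suppose that Dynkin's formula holds for $V^m$ and that $\In_rV^m$ is differentiable in the spending on active projects. A marginal dollar on an active project $j$ has private return one and social return $m_j=\partial\In_rV^m/\partial r_j$. Thus $m_j-1$ is the wedge of Okumura (2026, Theorem 2), per dollar. Euler's theorem gives $\sum_jr_jm_j=\In_rV^m/\gamma$. On a balanced path $\E V^m(z_t)$ rises at the rate $g/\rho$, of which $g_0/\rho$ is exogenous. Hence $\E\sum_jr_jm_j=mR$, and $m$ is the spending-weighted mean ratio of social to private marginal returns.
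\end{remark}

\subsection{Long-run averages and production networks}

Without balanced growth, the bound holds on average over the market's history.

\begin{corollary}[Long-run averages]\label{cor:average}
Under Assumptions~\ref{ass:scale}--\ref{ass:exog}, suppose that $w(T)/T\to g$, that $T^{-1}\int_0^T\E|r_t|\,dt\to R>0$, and that $m\ge1$. Then
\[
\liminf_{T\to\infty}\frac1T\int_0^T\E R^*(z_t)\,dt\ \ge\ \underline R .
\]
\end{corollary}

The Appendix gives the proof. Since $W$ is arbitrary, the corollary also applies to a planner who removes all static distortions, with $W$ replaced by efficient static welfare and the assumptions imposed on her problem. If the static loss from markups stays bounded, the two welfare measures have the same $g$.

Sectoral data give sectoral bounds. Suppose that sectors are linked by Cobb--Douglas technologies, that utility is logarithmic, and that each sector's average markup is constant or is offset by an output subsidy. Up to a constant, static welfare is then $\sum_n\tilde\lambda_n\log A_n$, where $\tilde\lambda_n$ is the cost-based Domar weight (Baqaee and Farhi, 2020). Here $A_n$ is the sector's productivity, net of misallocation among its firms.

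\begin{corollary}[Sectors]\label{cor:network}
Let $W=\sum_n\tilde\lambda_n\log A_n(z_n)$, where the motion of $z_n$ depends only on $z_n$ and on sector $n$'s spending. Suppose that $\E\log A_n$ rises at the constant rate $g_n$, that expected spending is $R_n>0$, and that each sector satisfies Assumptions~\ref{ass:scale}--\ref{ass:exog} with constants $\gamma_n$ and $\tilde\lambda_ng_{0n}$. Then
\[
\E R_n^*\ \ge\ m_n^{\gamma_n/(\gamma_n-1)}R_n
\qquad\text{whenever}\qquad
m_n\equiv\frac{\tilde\lambda_n(g_n-g_{0n})}{\rho\gamma_nR_n}\ge1 .
\]
\end{corollary}

\begin{proof}
The planner's problem separates across sectors. Theorem~\ref{thm:main} applies to each of them, because it does not require the market's spending in a sector to depend on that sector's state alone.
\end{proof}

\section{When Can the Market Do Too Much R\&D?}\label{sec:exog}

By Theorem~\ref{thm:main}, expected optimal spending can fall short of $R$ on a balanced path only if $g_0>g-\rho\gamma R$. Either R\&D must be large relative to the present value of growth, or exogenous change must account for most of the value of growth. The second case includes races for opportunities that arrive on their own, in the spirit of Barzel (1968). Every productivity gain may then follow R\&D, while the value lies in the arrival of the opportunities. For this reason $g_0$ must count the effect of exogenous change on future research as well as on current output, including any diffusion that requires no spending. The following results bound $g_0$ in two further cases.

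\begin{proposition}[Depreciation and diffusion]\label{prop:monotone}
Let Assumption~\ref{ass:reg} hold, let $z\in\mathbb R^N$ be a vector of log productivities, and suppose that there are no jumps. Let $W$ be nondecreasing, with $W(z+c\mathbf 1)=W(z)+c$. Let $h^0+h$ be Lipschitz in $z$ and unchanged when $c\mathbf 1$ is added to $z$, with each component nondecreasing in the other components of $z$. Then
\[
\rho\,\Ex V^*(z)\le\max_ih_i^0(z).
\]
\end{proposition}

\begin{proof}
Fix a spending path. Solutions from ordered initial states stay ordered, by Kamke's comparison theorem for cooperative systems (Smith, 1995, Chapter 3). Adding $c\mathbf 1$ to the initial state adds it to the whole solution. Hence $V^*$ is nondecreasing and $V^*(z+c\mathbf 1)=V^*(z)+c/\rho$. The vector $\rho\nabla V^*$ is therefore nonnegative and sums to one, so $\rho\,\Ex V^*$ is a weighted mean of the $h^0_i$.
\end{proof}

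In these economies, $g_0$ can be taken to be the fastest rate at which any technology improves without R\&D. If technologies only depreciate, $g_0=0$ is valid.

In the semi-endogenous models of Jones (1995), ideas become harder to find, and growth continues because the supply of researchers grows. Let $r$ be spending per capita, and let the state be $(\zeta,y)$, where log population $y$ rises at the rate $\nu\ge0$. Suppose that this is the only exogenous change, that $W$ depends only on $\zeta$, and that the motion of $\zeta$ depends on $(y,r)$ only through $e^yr$. Let $\bar s$ be the supremum of the planner's expected spending, over all dates at which she might take over from the market and all dates from then on.

\begin{proposition}[Semi-endogenous growth]\label{prop:semi}
In this economy, let Assumptions~\ref{ass:scale} and~\ref{ass:reg} hold, and let the path be balanced with $R>0$ and $g>(\rho\gamma+\nu)R$. Then $\bar s\ge s$, where $s>R$ is the unique solution of
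\[
\rho\gamma R\,(s/R)^{(\gamma-1)/\gamma}+\nu s=g .
\]
\end{proposition}

\begin{proof}
The left side increases without bound in $s$ and is below $g$ at $s=R$, so the solution exists. Suppose that $\bar s<s$. Let $P(\zeta,y)$ be the expected present value of optimal spending. The optimal plan from $(\zeta,y)$, with spending multiplied by $e^\varepsilon$, generates the same process for $\zeta$ from $(\zeta,y-\varepsilon)$. Hence
\[
V^*(\zeta,y-\varepsilon)\ge V^*(\zeta,y)-(e^\varepsilon-1)P(\zeta,y),
\]
and $\Ex V^*=\nu\,\partial_yV^*\le\nu P$. Since $\E P(z_t)\le\bar s/\rho$, Assumption~\ref{ass:exog} holds with $g_0=\nu s$. For this $g_0$, $m=(s/R)^{(\gamma-1)/\gamma}>1$, and Theorem~\ref{thm:main} gives $\bar s\ge\E R^*(z_0)\ge s$, a contradiction.
\end{proof}

\section{R\&D Policy}\label{sec:policy}

The planner of Section~\ref{sec:main} knows the economy. We now consider a government that observes firms' accounts and market values but does not know the state or the game. The economy is isoelastic, and the budget is balanced lump sum.

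A \emph{linear tax system} lets each firm keep the share $a_\pi>0$ of its profit and makes it pay the share $a_r>0$ of its R\&D. The firm keeps the share $a_V>0$ of the accrued changes in its market value that are caused by R\&D, its own or its rivals', with losses refunded. It also pays a tax on its market value at the rate $\omega>-\rho$. Its expected cash flow is
\[
a_\pi\pi_i-a_r|r_i|-(1-a_V)\In_rV_i-\omega V_i,
\]
so the equilibrium condition~\eqref{eq:firm} becomes
\begin{equation}\label{eq:taxed}
(\rho+\omega)V_i=a_\pi\pi_i+\Ex V_i+\max_{r_i}\bigl\{a_V\,\In_{(r_i,\chi_{-i})}V_i-a_r|r_i|\bigr\}.
\end{equation}
Under neutral exogenous change, values move only through R\&D, so $1-a_V$ is an ordinary tax on accrued capital gains. Otherwise the government must be able to tell which price changes follow from innovations.

\subsection{A subsidy with a tax on capital gains}

\begin{definition}[Acceleration policy]
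The acceleration policy with factor $k>0$ subsidizes R\&D at the rate $1-k^{-\gamma}$ and taxes capital gains at the rate $1-1/k$. That is, $(a_\pi,a_r,a_V,\omega)=(1,k^{-\gamma},1/k,0)$.
\end{definition}

\begin{theorem}[Policy without a model of conduct]\label{thm:policy}
Consider an isoelastic economy.
\begin{enumerate}
\item The pair $(\chi,V)$ is an equilibrium without taxes if and only if $(k^\gamma\chi,V)$ is an equilibrium under the acceleration policy with factor $k$.
\item Let $(\chi,V)$ be an equilibrium without taxes. Let the factor $k_t$ take values in a compact subset of $(0,\infty)$ and depend in any way on the history before $t$, including firms' spending. If the other firms spend $k_t^\gamma\chi_j(z_t)$, then after every history $k_t^\gamma\chi_i(z_t)$ is optimal for firm $i$ among bounded strategies, and its value is $V_i(z_t)$.
\item If exogenous change is neutral and $k_t$ is a deterministic speed, welfare in this equilibrium is exactly $J(k)$.
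\item Fix $g\ge0$, $g_0$, and $R>0$ with $m>1$. Consider all isoelastic economies with neutral exogenous change and a balanced equilibrium path with these aggregates. The rates
\begin{equation}\label{eq:rates}
\text{subsidy}=1-m^{-\gamma/(\gamma-1)},\qquad \text{tax on capital gains}=1-m^{-1/(\gamma-1)}
\end{equation}
yield the flow gain $\underline G$ in the corresponding equilibrium of every one of them. No policy, linear or not, yields a larger gain in all of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Write spending as $r=k^\gamma\tilde r$. Then $k^{-1}\In_r=\In_{\tilde r}$ and $k^{-\gamma}|r_i|=|\tilde r_i|$, so~\eqref{eq:taxed} in the variable $\tilde r$ is~\eqref{eq:firm}. This proves part 1.

For part 2, let firm $i$ spend $k_t^\gamma\tilde r_i$, and put $\tilde r=(\tilde r_i,\chi_{-i})$. Its expected cash flow is $F_t=\pi_i-|\tilde r_i|-(k_t-1)\In_{\tilde r}V_i$. The expected rate of change of $V_i$ is $\Ex V_i+k_t\In_{\tilde r}V_i$. By~\eqref{eq:firm},
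\[
F_t+\Ex V_i+k_t\In_{\tilde r}V_i-\rho V_i=\pi_i-|\tilde r_i|+\Ex V_i+\In_{\tilde r}V_i-\rho V_i\ \le\ 0,
\]
with equality at $\tilde r_i=\chi_i$, whatever the value of $k_t$. Apply Dynkin's formula to $e^{-\rho t}V_i(z_t)$. Because $V_i$ is bounded, the expected present value of $F$ after any history is at most the current $V_i$, with equality for the stated strategy.

For part 3, the generator of $\zeta$ under the policy is $k_t\In_\chi$. Its law at date $t$ is therefore its untaxed law at date $\tau_t$. The law of $y$ is unchanged. Expected static welfare is $w(\tau_t)-g_0(\tau_t-t)$ and expected spending is $C(\tau_t,k_t)$, which gives~\eqref{eq:J}.

For part 4, the rates~\eqref{eq:rates} are those of $k=m^{1/(\gamma-1)}$, for which $\rho[J(k)-J(1)]=\underline G$. The quality ladder of Theorem~\ref{thm:main} belongs to the class, and in it no feasible plan gains more than $\underline G$.
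\end{proof}

Under the policy, each firm's own outlay is unchanged. The government pays for the additional R\&D, and it takes the share of capital gains and losses that corresponds to the additional innovations. Each firm's problem is then the one it had before. By part 2, expectations about future factors do not affect current behavior. The government may revise $k$ as it learns, and a firm gains nothing by trying to influence the revision.

The firm pays $k^{-\gamma}$ of its costs and keeps $1/k$ of its gains. At the rates~\eqref{eq:rates}, the ratio of these shares is $1/m$. The local formula of Okumura (2026, Section 6.1), applied to the mean ratio of Remark~\ref{rem:mean}, therefore gives the right \emph{net} incentive for a large reform, provided that the incentive is divided between the two instruments as in~\eqref{eq:rates}. When the game has several equilibria, part 1 matches them one for one. The comparisons in parts 3 and 4 are between matched equilibria, that is, those with the same firm values.

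\subsection{Other linear policies}

For a linear tax system, define
\[
k=(a_\pi/a_r)^{1/\gamma},\qquad \rho'=\frac{\rho+\omega}{a_Vk}.
\]

\begin{theorem}[Only acceleration is safe]\label{thm:unique}
Fix a linear tax system, and consider isoelastic economies without exogenous change.
\begin{enumerate}
\item The equilibrium strategies under the system are exactly the strategies $k^\gamma\chi$, where $\chi$ is an equilibrium of the untaxed game with discount rate $\rho'$. If $\rho'=\rho$, they are those of the acceleration policy with factor $k$.
\item If $\rho'\ne\rho$, then for every $g>0$ and $R>0$ there is an economy with three firms that has a balanced equilibrium path with aggregates $(g,R)$ without taxes, and in which $W$ never grows in any Markov perfect equilibrium under the system.
\end{enumerate}
\end{theorem}

The Appendix gives the proof. A subsidy alone, at any positive rate, has $\rho'=\rho/k<\rho$. In the economy of part 2 it then ends growth, however large $m$ is, and it lowers welfare whenever $m\ge1$. The mechanism is retaliation. One firm's innovation earns it a temporary profit and sets off its rivals' innovations, which later cost it. The subsidy brings that loss nearer, and the first firm stops innovating.

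This is a statement about the worst case, and it does not say that subsidies typically fail. It shows that a subsidy alone cannot be justified from the aggregates without a model of the game. It also shows that the guarantee of Theorem~\ref{thm:policy} requires the value of $\gamma$, whereas Theorem~\ref{thm:main} requires only an upper bound.

\subsection{Fixed factor supplies}\label{sec:factors}

A large expansion of R\&D takes factors from production at a rising cost. Suppose that technologies have constant returns, that demand is homothetic, that markups depend only on expenditure shares, and that R\&D uses the fraction $|r|$ of every factor. The withdrawal scales all production quantities by $1-|r|$ (Okumura, 2026, Section 6.2). With logarithmic utility, $\Phi(R)=-\log(1-R)$.

\begin{corollary}[Optimal share of factors]\label{cor:factors}
With this $\Phi$, let Assumptions~\ref{ass:scale}--\ref{ass:exog} hold. Let $z_0$ be given, $w(t)=w(0)+gt$, and $|r_t|=R\in(0,1)$. If $(1-R)m>1$, then $R^*(z_0)\ge s$, where $s\in(R,1)$ is the unique solution of
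\[
\frac{\gamma s}{1-s}=\frac{g-g_0}{\rho}\Bigl(\frac sR\Bigr)^{1/\gamma}.
\]
With $k=(s/R)^{1/\gamma}$, the gain in log consumption satisfies
\[
G^*\ \ge\ (k-1)\frac{g-g_0}{\rho}+\log\frac{1-s}{1-R}.
\]
\end{corollary}

\begin{proof}
The function $s^{1-1/\gamma}/(1-s)$ increases from zero to infinity on $(0,1)$, so the solution is unique. It exceeds $R$ because $(1-R)m>1$. At the constant speed $k$, inequality~\eqref{eq:general} gives
\[
\Psi(R^*(z_0))\ \ge\ k\,\frac{g-g_0}{\rho}+\log(1-s)=\frac{\gamma s}{1-s}+\log(1-s)=\Psi(s).
\]
The bound on the gain is $\rho[J(k)-J(1)]$.
\end{proof}

The acceleration policy needs one adjustment in this economy. In units of final expenditure, profits do not depend on $|r|$, and the price of the factors is proportional to $1/(1-|r|)$. Suppose that firms take this price and the subsidy rate as given, and set $a_r=k^{-\gamma}(1-S)/(1-k^{-\gamma}S)$, where $S<1$ is the current aggregate share of R\&D. At $S=k^\gamma|\chi|$, the net cost of $k^\gamma\tilde r_i$ equals the original cost of $\tilde r_i$, so the substitution in the proof of Theorem~\ref{thm:policy} applies unchanged.

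\section{The Size of the Shortfall}\label{sec:numbers}

Table~\ref{tab:bounds} evaluates Corollary~\ref{cor:factors} with $\rho=0.05$ and quadratic costs, as in Acemoglu et al.\ (2018). The inputs are illustrative rather than estimated. A share of 3 percent is close to measured U.S. R\&D relative to GDP. The last row doubles it to allow for unmeasured spending on innovation.

\begin{table}[ht]
\centering
\caption{Lower bounds on optimal R\&D and on the gain from reaching it}\label{tab:bounds}
\begin{tabular}{ccccc}
\toprule
$g-g_0$ (\%) & $R$ (\%) & $(1-R)m$ & Optimal share (\%) & Gain (log points)\\
\midrule
0.5 & 3 & 1.62 & 7.2 & 1.1\\
1.0 & 3 & 3.23 & 20.9 & 12.4\\
1.5 & 3 & 4.85 & 33.3 & 32.5\\
1.0 & 6 & 1.57 & 12.7 & 1.7\\
\bottomrule
\end{tabular}
\end{table}

Even if R\&D accounts for only half a percentage point of annual growth, the planner more than doubles it. For semi-endogenous growth with $\Phi(R)=R$, $g=0.015$, $R=0.03$, and research inputs growing at $\nu=0.04$, Proposition~\ref{prop:semi} gives $\bar s\ge0.1875$.

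A structural model that meets the hypotheses of Corollary~\ref{cor:factors} and matches a row of the table cannot find a smaller optimum by changing its demand system or its conduct. A smaller optimum requires a steeper cost of expanding R\&D, as when scientists are in inelastic supply, or a larger value of exogenous change.

\section{Conclusion}

Conduct determines which innovators are paid too much and which too little, but it is not needed to establish that there is too little R\&D in total. Growth, R\&D spending, the discount rate, and bounds on the curvature of costs and on exogenous change give a sharp lower bound on the planner's spending. With isoelastic costs and neutral exogenous change, misdirected R\&D can only raise that spending above the bound. The welfare gain behind the bound is then attained by a uniform subsidy and a uniform tax on capital gains, and no policy can guarantee more. The quantities that most need measuring are therefore $\gamma$ and $g_0$.

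\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Acemoglu, D., U. Akcigit, H. Alp, N. Bloom, and W. Kerr (2018). Innovation, reallocation, and growth. \emph{American Economic Review} 108, 3450--3491.

Aghion, P., and P. Howitt (1992). A model of growth through creative destruction. \emph{Econometrica} 60, 323--351.

Atkeson, A., and A. Burstein (2019). Aggregate implications of innovation policy. \emph{Journal of Political Economy} 127, 2625--2683.

Baqaee, D. R., and E. Farhi (2020). Productivity and misallocation in general equilibrium. \emph{Quarterly Journal of Economics} 135, 105--163.

Barzel, Y. (1968). Optimal timing of innovations. \emph{Review of Economics and Statistics} 50, 348--355.

Benchekroun, H., and N. V. Long (1998). Efficiency inducing taxation for polluting oligopolists. \emph{Journal of Public Economics} 70, 325--342.

Carroll, G. (2015). Robustness and linear contracts. \emph{American Economic Review} 105, 536--563.

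Domar, E. D., and R. A. Musgrave (1944). Proportional income taxation and risk-taking. \emph{Quarterly Journal of Economics} 58, 388--422.

Ericson, R., and A. Pakes (1995). Markov-perfect industry dynamics: A framework for empirical work. \emph{Review of Economic Studies} 62, 53--82.

Goettler, R. L., and B. R. Gordon (2011). Does AMD spur Intel to innovate more? \emph{Journal of Political Economy} 119, 1141--1200.

Grossman, G. M., and E. Helpman (1991). Quality ladders in the theory of growth. \emph{Review of Economic Studies} 58, 43--61.

Jones, B. F., and L. H. Summers (2022). A calculation of the social returns to innovation. In A. Goolsbee and B. F. Jones (eds.), \emph{Innovation and Public Policy}, 13--59. University of Chicago Press.

Jones, C. I. (1995). R\&D-based models of economic growth. \emph{Journal of Political Economy} 103, 759--784.

Jones, C. I., and J. C. Williams (1998). Measuring the social return to R\&D. \emph{Quarterly Journal of Economics} 113, 1119--1135.

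Jones, C. I., and J. C. Williams (2000). Too much of a good thing? The economics of investment in R\&D. \emph{Journal of Economic Growth} 5, 65--85.

Lehr, N. H. (2025). Did R\&D misallocation contribute to slower growth? IMF Working Paper 25/183.

Liu, E., and S. Ma (2021). Innovation networks and R\&D allocation. NBER Working Paper 29607.

Liu, E., A. Mian, and A. Sufi (2022). Low interest rates, market power, and productivity growth. \emph{Econometrica} 90, 193--221.

Okumura, K. (2026). Allocative efficiency and the returns to innovation. arXiv:2610.14969.

Samuelson, P. A. (1964). Tax deductibility of economic depreciation to insure invariant valuations. \emph{Journal of Political Economy} 72, 604--606.

Smith, H. L. (1995). \emph{Monotone Dynamical Systems}. American Mathematical Society.

Weitzman, M. L. (1976). On the welfare significance of national product in a dynamic economy. \emph{Quarterly Journal of Economics} 90, 156--162.
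\par\endgroup

\appendix
\section{Proofs}

\begin{lemma}[Regularity]\label{lem:reg}
Let $\Phi(R)=R$, let the state space be countable, and suppose that there is no drift. Suppose that, for some $K$ and some $\alpha\in(0,1)$, each jump changes $W$ by at most $K$, the total exogenous jump rate is at most $K$, and the total rate of innovation is at most $K(1+|r|^\alpha)$. Let $q(z,r,\cdot)$ be continuous in $r$ in total variation. Then Assumption~\ref{ass:reg} holds for every market path with $\E|W(z_0)|$ finite, $\E|r_t|$ locally bounded, and $w$ bounded below.
\end{lemma}

\begin{proof}
Let $F(z,r)=(\Ex+\In_r)W(z)/\rho-|r|$. Since $\alpha<1$, there is $M$ such that $F\le M$ and $F(z,0)\ge-M$. There is also $S$ such that $\In_r(W/\rho+u)-|r|<0$ whenever $|r|>S$ and $\|u\|_\infty\le M/\rho$. Let $\Lambda$ bound the total jump rate for $|r|\le S$. The map
\[
u\ \mapsto\ \frac{1}{\rho+\Lambda}\max_{|r|\le S}\bigl\{F(\cdot,r)+(\Ex+\In_r)u+\Lambda u\bigr\}
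\]
sends the ball $\|u\|_\infty\le M/\rho$ into itself and is a contraction with modulus $\Lambda/(\rho+\Lambda)$. The maximum is attained by continuity. If $u$ is the fixed point, $W/\rho+u$ solves~\eqref{eq:hjb}, because spending above $S$ is worse than spending zero.

Under any plan, expected discounted spending is finite, and so is the expected discounted number of jumps. The function $W/\rho+u$ has bounded jumps. Dynkin's formula therefore applies to it, and its discounted expectation tends to zero. By~\eqref{eq:hjb}, it is at least the welfare of every plan and equals the welfare of the maximizing Markov plan. Hence $V^*=W/\rho+u$. The conditions on the market path follow from the boundedness of $u$ and the bounds on steps and rates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:average}]
Let $Q(t)=\int_0^t\E|r_s|\,ds=Rt+o(t)$. Integrating~\eqref{eq:super} with $k=1$ from date $T$, as in Lemma~\ref{lem:replay}, and then integrating the spending term by parts,
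\[
v(T)\ \ge\ \int_0^\infty e^{-\rho s}w(T+s)\,ds-\rho\int_0^\infty e^{-\rho s}\bigl[Q(T+s)-Q(T)\bigr]ds=\frac{gT}{\rho}+o(T).
\]
Lemma~\ref{lem:spend} and~\eqref{eq:point} give $(\gamma-1)R^*(z_t)\ge k\,\In_{r_t}V^*(z_t)-k^\gamma|r_t|$ for $k\ge1$. Taking expectations, using Assumption~\ref{ass:exog}, and integrating,
\[
(\gamma-1)\int_0^T\E R^*(z_t)\,dt\ \ge\ k\Bigl[v(T)-v(0)-\frac{g_0T}{\rho}\Bigr]-k^\gamma Q(T).
\]
After division by $T$, the lower limit of the right side is at least $(\gamma mk-k^\gamma)R$. At $k=m^{1/(\gamma-1)}$, this is $(\gamma-1)\underline R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For part 1, substitute $r=k^\gamma\tilde r$ and $V_i=a_\pi\widetilde V_i/(a_Vk)$ in~\eqref{eq:taxed}, with $\Ex=0$, and divide by $a_\pi$. Since $a_rk^\gamma=a_\pi$, the result is~\eqref{eq:firm} with discount rate $\rho'$.

For part 2, it is enough to build an untaxed game that has the required path at the discount rate $\rho$ and no growth in any equilibrium at the discount rate $\rho'$.

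\emph{Step 1: the game.} Let $H(d)=\max_{x\ge0}(xd-x^\gamma)$, with maximizer $X(d)=(\max\{d,0\}/\gamma)^{1/(\gamma-1)}$. For $\delta>0$, let $d(\delta)>0$ be the unique solution of $\delta d+H(d)=1$, and put
\[
x(\delta)=X(d(\delta)),\qquad f(\delta)=\frac{x(\delta)}{\delta+x(\delta)}\in(0,1).
\]
The functions $d$, $x$, and $f$ are strictly decreasing. Let $\theta=[f(\rho)+f(\rho')]/2$, and choose $\sigma\in\{-1,1\}$ so that
\begin{equation}\label{eq:signs}
\sigma[\theta-f(\rho)]>0>\sigma[\theta-f(\rho')].
\end{equation}

The firms are $0$, $1$, and $2$. The state consists of a phase $j\in\{0,1,2\}$ and the number $\ell$ of past innovations by firm $0$, and $W=\Delta\ell$. In phase $j$ only firm $j$ can innovate, and its innovation moves the phase to $j+1$ modulo $3$. Spending $x^\gamma$ gives firms $1$ and $2$ the innovation rate $x$, and it gives firm $0$ the rate $\varepsilon x$, where $\varepsilon\in(0,1]$. Profits are
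\[
\begin{array}{c|ccc}
 & \text{phase }0 & \text{phase }1 & \text{phase }2\\ \hline
\text{firm }0 & 0 & \sigma\theta & -\sigma\\
\text{firm }1 & 0 & -1 & 0\\
\text{firm }2 & 0 & 0 & -1
\end{array}
\]

\emph{Step 2: all equilibria for small $\varepsilon$.} Fix $\delta\in\{\rho,\rho'\}$ and an equilibrium at the discount rate $\delta$, which may depend on $\ell$. Below, $o(1)$ refers to $\varepsilon\to0$ and is uniform over $\ell$ and over equilibria, and we suppress $\ell$.

Profits lie in $[-1,1]$ and a firm can spend nothing, so $|V_i|\le1/\delta$. Let $d_j\le2/\delta$ be the change in firm $j$'s value when it innovates. In phase $0$ the innovation rate is $\varepsilon X(\varepsilon d_0)=o(1)$ and $\delta V_0=H(\varepsilon d_0)=o(1)$. Since all profits in that phase are zero, \eqref{eq:firm} shows that every firm's value in phase $0$ is $o(1)$.

In phase $2$, firm $2$'s equation is $\delta V_2=-1+H(d_2)$, with $d_2=o(1)-V_2$. Thus $\delta d_2+H(d_2)=1+o(1)$, and its innovation rate is $x_2=x(\delta)+o(1)$. Firm $1$ earns nothing in phase $2$, so its value there is $x_2/(\delta+x_2)$ times its value in the next phase, which is $o(1)$. The same argument, applied to firm $1$ in phase $1$, gives $x_1=x(\delta)+o(1)$.

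Firm $0$'s values in phases $2$ and $1$ satisfy
\[
(\delta+x_2)V_0(2)=-\sigma+o(1),\qquad (\delta+x_1)V_0(1)=\sigma\theta+x_1V_0(2).
\]
Therefore
\[
d_0=\frac{\sigma[\theta-f(\delta)]}{\delta+x(\delta)}+o(1).
\]
By~\eqref{eq:signs}, we can fix $\varepsilon$ so small that the following two statements hold. In every equilibrium at the rate $\rho$, all three innovation rates are positive. In every equilibrium at the rate $\rho'$, $d_0<0$ for every $\ell$, so firm $0$ never innovates and $W$ is constant.

\emph{Step 3: the aggregates.} At the rate $\rho$, consider strategies that depend only on the phase. Given the rivals' rates, each firm's three-state Bellman equation has a unique solution, which is continuous in those rates and bounded by $1/\rho$. Its best response is unique, continuous, and at most $X(2/\rho)$. Brouwer's theorem on $[0,X(2/\rho)]^3$ gives an equilibrium.

By Step 2, the phase is an irreducible Markov chain in this equilibrium. Start it from its stationary distribution, with $\ell=0$. Then $\E\ell_t=\eta t$ for some $\eta>0$, and expected spending is a constant $R_1>0$. Set $\Delta=g/\eta$, which does not affect any firm. Finally, multiply all profits and all R\&D costs by $R/R_1$. At either discount rate, this scales values and spending and leaves equilibrium innovation rates unchanged. The path is now balanced with aggregates $(g,R)$.
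\end{proof}

\begin{remark}[Product markets for the examples]
The examples specify $W$ and $\pi_i$ directly, but they arise from static economies with optimizing producers. Adding a constant to profits changes no incentive, so take $\pi_i>0$. Let utility be $\sum_i2b_i\sqrt{c_i}+\log c-L$. Monopolist $i$ produces $c_i$ one for one from labor, and competitive firms produce $c$ with productivity $A$. Monopolist $i$ earns $b_i^2/4$, and static welfare is $\sum_i3b_i^2/4+\log A-1$. The technologies $b_i(z)=2\sqrt{\pi_i(z)}$ and $\log A(z)=W(z)+1-3\sum_i\pi_i(z)$ therefore generate the required functions.
\end{remark}

\end{document}
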